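\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alphenumi}{\renewcommand{\theenumi}{(\alph{enumi})}\renewcommand{\labelenumi}{\theenumi}}

\begin{document}

\title{Sequential Auctions Without Price Announcements Have Increasing Equilibria Under Affiliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sequential auction model of Milgrom and Weber, objects are sold one after another to bidders with unit demand, affiliated signals, and interdependent values. Whether the first-price and second-price auctions have an increasing equilibrium when no prices are announced between rounds was left open in 1982, and to our knowledge has been settled only for the second-price auction with two rounds. We show that for any number of rounds, and any smooth positive affiliated density, each auction has exactly one symmetric equilibrium in continuous increasing strategies. With one identical object per round, prices drift upward but need not form a submartingale. Expected revenue increases from the discriminatory auction to the sequential first-price auction, the sequential second-price auction, and the uniform-price auction, in that order. The proofs treat rounds as positions, split a bidder's utility into gains from moving between adjacent positions, and use a correlation inequality to show that no deviation increases any of these gains.

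\medskip
\noindent\emph{Keywords:} Sequential auctions; Affiliation; Position auctions; Linkage principle
\end{abstract}

\section{Introduction}

Wine, livestock, and leases on satellite transponders are sold in sequences of auctions, and the benchmark theory for such sales is due to Milgrom and Weber~\cite{MW00}. Their paper, written in 1982, establishes an equilibrium with upward-drifting prices for a sequence of first-price auctions in which each winning bid is announced, and sketches analogous results for other formats. A foreword added in 1999 reports that the proofs for the first-price and second-price auctions \emph{without} price announcements ``refused to come together,'' and the paper appeared with these two cases open. Here we settle both of them.

\subsection{The Model}

We work in the general symmetric model of Milgrom and Weber~\cite{MW82,MW00}. Each of $n$ risk-neutral bidders wants one object and observes a real signal. Signals are affiliated, so that high values of some make high values of the others more likely, and a bidder's value may depend on all of them. Objects are sold by sealed bids in $m$ rounds, winners leave, and a loser learns only that it has lost. We also allow several objects per round, and objects whose quality declines from round to round. The first extension makes the single-round discriminatory and uniform-price auctions special cases. The second covers discounting and the sequential sale of positions.

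The difficulty is that a bidder's own bids determine what it learns. Losing with a high bid is stronger evidence of high signals than losing with a low bid, and this evidence matters for later rounds. A bidder might therefore distort an early bid and adapt all later bids to the result. First-order conditions identify candidate strategies, but say nothing about such joint deviations.

\subsection{Results}

We show that joint deviations are never profitable. Section~\ref{sec:second} proves this for the second-price auction and Section~\ref{sec:first} for the first-price auction. In both cases the resulting equilibrium is the only symmetric one in continuous and strictly increasing strategies.

Our argument has parallels in the analysis of position auctions by D\"utting, Fischer, and Parkes~\cite{DFP}. They observe that first-price bids and Vickrey-Clarke-Groves bids have the forms $A/B$ and $A'/B'$ for the same two functions $A$ and $B$, and use this to carry monotonicity from one mechanism to the other. Like Varian~\cite{Var07}, they also reduce incentive constraints between distant positions to constraints between adjacent ones. Both ideas have counterparts here, with rounds in place of positions. We write first-price bids as ratios $A_l/B_l$ and express a first-price payment as an accumulation of marginal payments, after which utility in either auction becomes a sum of gains from moving up one round. The further step, which deals with learning, is to note that the event of having been served by a given round is \emph{decreasing} in the signals of the other bidders, whatever the deviation. Under affiliation a deviation can thus only select an unfavorable sample of each gain.

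Section~\ref{sec:revenue} turns to prices. With one identical object per round, the expectation of the next price given the current one is at least the current one. This can fail when we condition on all past prices. For identical objects, expected revenues satisfy
\[
\text{discriminatory}\;\le\;\text{sequential first-price}\;\le\;\text{sequential second-price}\;\le\;\text{uniform-price},
\]
and announcing the winning bids weakly increases the revenue of the sequential first-price auction. The middle inequality is the delicate one. The usual comparison of a bidder's expected payments can fail in an individual round, and we prove a linkage principle for sums over final segments of rounds instead.

We assume throughout that signals have a positive and continuously differentiable density on a cube. Distributions without full support, and second-price auctions in which the price is announced, are not covered.

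\subsection{Related Work}

The closest result is due to Mezzetti, Peke\v{c}, and Tsetlin~\cite{MPT08}. They derive symmetric equilibria for two rounds of uniform-price auctions with affiliated values, with and without announcement of winning bids, and show that without announcement revenue is lower than in a single round. Our Theorem~\ref{thm:second}, and the last of the inequalities above, extend their results without announcement to any number of rounds. We know of no earlier proof for the first-price auction without announcements, even with two rounds. The questions we answer, and the comparison between the two single-round auctions, go back to Milgrom and Weber~\cite{MW00}, and we claim no novelty for the form of the candidate strategies.

Other work changes the model. The case of independent private values is classical~\cite{Web83,Kri09}. Mezzetti~\cite{Mez11} studies informational externalities and aversion to price risk, motivated by the declining prices seen in practice~\cite{Ash89}. Wang~\cite{Wan06} considers affiliated private values when the two highest bids are announced, and Pieroth, Kohring, and Bichler~\cite{PKB} compute approximate equilibria of particular instances. Lebrun~\cite{Leb24} shows that the second-price auction can have equilibria with falling expected prices even under independence, so some restriction on strategies is needed in our uniqueness and price results.

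The linkage principle originates in~\cite{MW82}, and Lemma~\ref{lem:linkage} extends its standard form~\cite{Kri09} from one differential inequality to a system. The principle can fail when bidders demand more than one unit~\cite{PR99}.

\section{Preliminaries}

There are $n$ \emph{bidders} and $m$ \emph{rounds}. In round $l$ the seller offers $k_l\ge1$ objects of \emph{quality} $\beta_l$, where $\beta_1\ge\dots\ge\beta_m>0$. Let $K_l=k_1+\dots+k_l$ and assume that $K_m<n$. Let $\beta_{m+1}=0$ and $\delta_l=\beta_l-\beta_{l+1}$. Objects are \emph{identical} if $\beta_1=\dots=\beta_m=1$.

The \emph{signals} $X_1,\dots,X_n$ have a symmetric, positive, continuously differentiable density $f$ on $[0,1]^n$. They are \emph{affiliated}, meaning that $f(x\vee x')f(x\wedge x')\ge f(x)f(x')$ for the coordinatewise maximum and minimum. Bidder $i$ has value $\beta_l\,v(X_i,X_{-i})$ for an object of round $l$. The function $v$ is continuous, non-negative, strictly increasing in $X_i$, and symmetric and non-decreasing in the other signals. Utility is value minus payment.

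In round $l$ the remaining bidders submit sealed bids, and the $k_l$ highest bidders each receive an object and leave. They pay their own bids in the \emph{first-price auction} and the highest losing bid in the \emph{second-price auction}. Losers receive no further information, so a strategy assigns a vector of $m$ bids to each signal. An \emph{increasing equilibrium} is a vector $b=(b_1,\dots,b_m)$ of continuous and strictly increasing functions on $[0,1]$ such that, when all other bidders use $b$, the bids $b_1(x),\dots,b_m(x)$ maximize the expected utility of a bidder with signal $x$ among all vectors of bids, for every $x$.\footnote{A bidder cannot detect deviations of others, so such an equilibrium does not rest on threats. Announcing the names of winners would change nothing, since by symmetry they are independent of the ordered signals.} We set $b_{m+1}=0$.

Fix a bidder, and denote its signal by $X$, the other signals by $Z_1\ge\dots\ge Z_{n-1}$, and $v(X,Z)$ by $V$. Let $Y_l=Z_{K_l}$ and $Y_0=1$. If the others use $b$ and the bidder is still present in round $l$, then the bid it has to beat is $b_l(Y_l)$. Replacing a bid outside the range of $b_l$ by the nearest bid in that range almost surely leaves the allocation unchanged and does not raise the payment. It thus suffices to consider \emph{plans} $z\in[0,1]^m$, under which the bidder bids $b_l(z_l)$ in round $l$ and wins in round
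\[
\tau=\min\{l: Y_l<z_l\},
\]
with $\tau=\infty$ if there is no such round. Plans need not be monotone. The \emph{truthful} plan for signal $x$ is $(x,\dots,x)$. For every plan, $\one\{\tau\le l\}$ is a non-increasing function of $Y_1,\dots,Y_l$.

Write $\Prob_x$ and $\E_x$ for probability and expectation given $X=x$. For $t\in(0,1)$, let $f_l(t|x)$ be the density of $Y_l$ given $X=x$, with $f_0=0$, and let
\begin{align*}
C_l(t)&=\{Y_l<t\le Y_{l-1}\}, & \pi_l(t|x)&=\Prob_x(C_l(t)),\\
v_l(x,t)&=\E_x[V\mid Y_l=t], & h_l(t|x)&=f_l(t|x)/\pi_l(t|x).
\end{align*}
The event $C_l(t)$ says that plan $(t,\dots,t)$ wins in round $l$. The functions $v_l$ and $h_l$ are continuous, $\pi_l$ is continuously differentiable, and $\partial_t\pi_l=f_l-f_{l-1}$.

We need two standard properties of affiliation. A \emph{box} restricts each coordinate of $(X,Z)$ to an interval, possibly a single point. Conditional expectations given a box are computed by integrating the density over the coordinates that are not fixed, and we only use boxes for which this integral is positive. Write $\mathcal B\preceq\mathcal B'$ if every endpoint of $\mathcal B$ is at most the corresponding endpoint of $\mathcal B'$.

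\begin{lemma}[Milgrom and Weber~\cite{MW82}, Karlin and Rinott~\cite{KR80}]\label{lem:aff}
Let $g$ and $g'$ be bounded non-decreasing functions of $(X,Z)$, and let $\mathcal B\preceq\mathcal B'$ be boxes. Then
\begin{enumerate}\alphenumi
\item $\E[gg'\mid\mathcal B]\ge\E[g\mid\mathcal B]\,\E[g'\mid\mathcal B]$, and\label{it:assoc}
\item $\E[g\mid\mathcal B]\le\E[g\mid\mathcal B']$.\label{it:mono}
\end{enumerate}
\end{lemma}

In particular $v_l(x,t)$ is strictly increasing in $x$ and non-decreasing in $t$. Since $Y_l=t$ implies $Y_{l+1}\le t\le Y_{l-1}$, we also have for bounded non-decreasing $g$ that
\begin{equation}\label{eq:sandwich}
\E_x[g\mid C_l(t)]\;\le\;\E_x[g\mid Y_l=t]\;\le\;\E_x[g\mid C_{l+1}(t)],
\end{equation}
where the second inequality is for $l<m$.

\begin{lemma}\label{lem:hazard}
The function $h_l(t|x)$ is positive and non-decreasing in $x$, and $\int_0^{1/2}h_l(t|t)\,dt=\infty$.
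\end{lemma}
\begin{proof}
Positivity follows from that of $f$. Two signals lie in a given interval of length $\epsilon$ with probability $O(\epsilon^2)$, so
\begin{equation}\label{eq:limit}
h_l(t|x)=\lim_{\epsilon\downarrow0}\ \epsilon^{-1}\,\Prob_x\bigl(Y_l\ge t-\epsilon\mid C_l(t)\bigr),
\end{equation}
which is non-decreasing in $x$ by Lemma~\ref{lem:aff}\ref{it:mono}. Hence $h_l(t|t)\ge h_l(t|0)\ge\frac{d}{dt}\log\Prob_0(Y_l<t)$, and the logarithm tends to $-\infty$ as $t\to0$.
\end{proof}

\section{Second-Price Auctions}\label{sec:second}

We start with the second-price auction, where a bidder's plan determines the round in which it wins but not the price in that round. The main step is already visible in the smallest case.

\subsection{Two Objects and Three Bidders}

Suppose that two identical objects are sold in two rounds. The candidate bids are the prices at which a tied bidder is indifferent between winning and losing,
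\[
b_2(t)=v_2(t,t)\qquad\text{and}\qquad b_1(t)=\E_t[b_2(Y_2)\mid Y_1=t].
\]
A bidder with plan $(z_1,z_2)$ enters the second round knowing that $Y_1\ge z_1$. When $V$ depends on $Y_1$, the best choice of $z_2$ therefore depends on $z_1$. We avoid computing it by writing the bidder's utility as
\[
\one\{Y_1<z_1\}\,\bigl(b_2(Y_2)-b_1(Y_1)\bigr)\;+\;\one\{Y_1<z_1\text{ or }Y_2<z_2\}\,\bigl(V-b_2(Y_2)\bigr).
\]
The first term is the gain from winning in the first round rather than the second, and its expectation is maximized by $z_1=x$. The second term is the gain from winning at all, and it is the only place where the two bids interact. Given $Y_2=t$, its first factor is non-increasing in $Y_1$ and its second factor is non-decreasing. The factors are thus negatively correlated, and the bidder cannot do better than to collect this gain for all $Y_1$ when $t<x$ and for no $Y_1$ when $t>x$. The truthful plan does precisely that.

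\subsection{The General Case}

For $t\in(0,1)$ define recursively
\begin{equation}\label{eq:bS}
b^S_l(t)=\delta_l\,v_l(t,t)+\E_t\bigl[b^S_{l+1}(Y_{l+1})\mid Y_l=t\bigr],
\end{equation}
where the second term is zero for $l=m$.

\begin{theorem}\label{thm:second}
The second-price auction has a unique increasing equilibrium, given by~\eqref{eq:bS}.
\end{theorem}

We first check that the candidate is admissible. The following lemma also allows us to extend it continuously to $[0,1]$.

\begin{lemma}\label{lem:monoS}
Each function $b^S_l$ is bounded, continuous, and strictly increasing on $(0,1)$.
\end{lemma}
\begin{proof}
We use backward induction, under which boundedness and continuity are immediate. Since $v_l(t,t)$ is strictly increasing and $\delta_m>0$, the claim holds for $l=m$. For $l<m$ and $t<t'$, Lemma~\ref{lem:aff}\ref{it:mono} gives
\[
\E_t\bigl[b^S_{l+1}(Y_{l+1})\mid Y_l=t\bigr]\le\E_{t'}\bigl[b^S_{l+1}(\min\{Y_{l+1},t\})\mid Y_l=t'\bigr]<\E_{t'}\bigl[b^S_{l+1}(Y_{l+1})\mid Y_l=t'\bigr],
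\]
where the last inequality is strict because $Y_{l+1}>t$ has positive probability given $Y_l=t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Fix a signal $x$ and a plan $z$, and let
\[
G_l=\delta_lV+b^S_{l+1}(Y_{l+1})-b^S_l(Y_l).
\]
For $\tau\le m$ we have $\sum_{l\ge\tau}G_l=\beta_\tau V-b^S_\tau(Y_\tau)$, so the bidder's utility is $\sum_{l=1}^m\one\{\tau\le l\}\,G_l$.

Let $g_l(x,t)=\E_x[G_l\mid Y_l=t]$. Once $Y_l=t$ is fixed, $G_l$ is non-decreasing in $(X,Z)$. By Lemma~\ref{lem:aff}\ref{it:mono}, $g_l(x,t)$ is thus non-decreasing in $x$, and $g_l(t,t)=0$ by~\eqref{eq:bS}. It follows that $g_l(x,t)\ge0$ for $t<x$ and $g_l(x,t)\le0$ for $t>x$. As $\one\{\tau\le l\}$ is non-increasing in $Z$, Lemma~\ref{lem:aff}\ref{it:assoc} yields
\[
\E_x\bigl[\one\{\tau\le l\}\,G_l\mid Y_l=t\bigr]\le\Prob_x(\tau\le l\mid Y_l=t)\,g_l(x,t)\le\one\{t<x\}\,g_l(x,t).
\]
The expected utility of any plan is therefore at most
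\[
\sum_{l=1}^m\int_0^xg_l(x,t)\,f_l(t|x)\,dt.
\]
Under the truthful plan $\tau\le l$ holds if and only if $Y_l<x$, so this plan attains the bound. Uniqueness is shown in Appendix~\ref{app:unique}.
\end{proof}

\section{First-Price Auctions}\label{sec:first}

In the first-price auction a plan also determines prices, and learning matters even when values are private. We again look at a small case before giving the general argument.

\subsection{Two Objects and Three Bidders}\label{sec:first-example}

Let two identical objects be sold in two rounds, and suppose that a bidder with signal $t$ raises $z_1$ slightly above $t$. It then pays a little more with probability $\pi_1(t|t)$, and at rate $f_1(t|t)$ it exchanges a purchase at price $b_2(t)$ for one at price $b_1(t)$. Balancing these effects, and arguing likewise for $z_2$, leads to
\[
b_1'(t)=h_1(t|t)\bigl(b_2(t)-b_1(t)\bigr)\qquad\text{and}\qquad b_2'(t)=h_2(t|t)\bigl(v_2(t,t)-b_2(t)\bigr).
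\]

To see why it is not enough to consider one round at a time, let $V=X$ and
\begin{equation}\label{eq:example}
f(x_1,x_2,x_3)=\tfrac12(1+8x_1x_2x_3).
\end{equation}
The mixed second derivatives of $\log f$ are non-negative, so $f$ is affiliated. After losing the first round, a bidder with signal $x$ wins the second round with $z_2\le z_1$ with probability proportional to $z_2(1+2xz_2(1+z_1))$. The logarithmic derivative of this expression in $z_2$ is strictly increasing in $z_1$. The first-order condition for $z_2$ holds at $z_1=z_2=x$, so a bidder who has lost with $z_1>x$ strictly gains by also raising $z_2$ above $x$. We have to show that such gains never cover the cost of the first deviation.

\subsection{The General Case}

For $t\in(0,1)$ define recursively $\gamma_l(t)=\delta_lv_l(t,t)+b^F_{l+1}(t)$ and
\begin{equation}\label{eq:bF}
b^F_l(t)=\frac{A_l(t)}{B_l(t)},\quad\text{where}\quad
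B_l(t)=\exp\int_{1/2}^th_l(s|s)\,ds,\quad A_l(t)=\int_0^t\gamma_l(s)B_l'(s)\,ds.
\end{equation}

\begin{theorem}\label{thm:first}
The first-price auction has a unique increasing equilibrium, given by~\eqref{eq:bF}.
\end{theorem}

With independent signals and one object per round, an easy induction shows that $b^S_l=\gamma_l=A_l'/B_l'$, which is the relationship found for position auctions in~\cite{DFP}. Under affiliation $\gamma_l$ is no longer the second-price bid. It is still the price at which a tied bidder is indifferent between rounds $l$ and $l+1$, and its monotonicity still passes to the ratio $A_l/B_l$.

\begin{lemma}\label{lem:monoF}
Each function $b^F_l$ is bounded and continuously differentiable on $(0,1)$, with
\begin{equation}\label{eq:ode}
(b^F_l)'(t)=h_l(t|t)\bigl(\gamma_l(t)-b^F_l(t)\bigr)>0.
\end{equation}
\end{lemma}
\begin{proof}
By backward induction, and because $\delta_m>0$, the function $\gamma_l$ is bounded, continuous, and strictly increasing. By Lemma~\ref{lem:hazard}, $B_l$ is strictly increasing with $B_l(0+)=0$. Thus $b^F_l(t)$ is an average of $\gamma_l$ over $(0,t)$, so it is bounded and less than $\gamma_l(t)$. Differentiating~\eqref{eq:bF} gives~\eqref{eq:ode}.
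\end{proof}

We extend $b^F_l$ continuously to $[0,1]$, and drop the superscript for the rest of this section. The next lemma splits utility into gains from adjacent rounds, as before, by spreading the payment over the intervals between $Y_m,\dots,Y_0$. Given a plan $z$, let
\[
\phi_l(t)=\one\{\tau<l\text{ or }t<z_l\}.
\]
For each $t$ this is a non-increasing function of $Y_1,\dots,Y_{l-1}$.

\begin{lemma}\label{lem:path}
The utility of a bidder with plan $z$ is almost surely at most
\begin{equation}\label{eq:path}
\sum_{l=1}^m\left[\phi_l(Y_l)\bigl(\delta_lV+b_{l+1}(Y_l)-b_l(Y_l)\bigr)-\int_{Y_l}^{Y_{l-1}}\phi_l(t)\,b_l'(t)\,dt\right].
\end{equation}
Equality holds when $\tau=\infty$ or $z_\tau\le Y_{\tau-1}$, and in particular for the truthful plan.
\end{lemma}
\begin{proof}
If $l<\tau$ then $z_l\le Y_l$, so $\phi_l$ vanishes on $[Y_l,Y_{l-1}]$ and the $l$th term is zero. This settles the case $\tau=\infty$. Otherwise let $\sigma=\min\{z_\tau,Y_{\tau-1}\}$. The term for $l=\tau$ equals $\delta_\tau V+b_{\tau+1}(Y_\tau)-b_\tau(\sigma)$. For $l>\tau$ we have $\phi_l=1$, and the term equals $\delta_lV+b_{l+1}(Y_l)-b_l(Y_{l-1})$. The sum telescopes to $\beta_\tau V-b_\tau(\sigma)$, whereas the bidder's utility is $\beta_\tau V-b_\tau(z_\tau)$.
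\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Fix a signal $x$ and a plan $z$. Each $b_l'$ is integrable, so by Fubini's theorem the expectation of~\eqref{eq:path} is $\sum_l\int_0^1\Gamma_l(t)\,dt$, where
\begin{align*}
\Gamma_l(t)={}&f_l(t|x)\,\E_x\bigl[\phi_l(t)\bigl(\delta_lV+b_{l+1}(t)-b_l(t)\bigr)\mid Y_l=t\bigr]\\
&-\pi_l(t|x)\,b_l'(t)\,\E_x\bigl[\phi_l(t)\mid C_l(t)\bigr].
\end{align*}
Let $a=\E_x[\phi_l(t)\mid Y_l=t]\in[0,1]$. Because $\phi_l(t)$ is non-increasing in $Z$, Lemma~\ref{lem:aff}\ref{it:assoc} and the first inequality in~\eqref{eq:sandwich} respectively show that
\[
\E_x[\phi_l(t)V\mid Y_l=t]\le a\,v_l(x,t)\qquad\text{and}\qquad\E_x[\phi_l(t)\mid C_l(t)]\ge a.
\]
Together with~\eqref{eq:ode} this gives $\Gamma_l(t)\le a\,g_l(x,t)$, where now
\[
g_l(x,t)=\pi_l(t|x)\Bigl[h_l(t|x)\bigl(\delta_lv_l(x,t)+b_{l+1}(t)-b_l(t)\bigr)-h_l(t|t)\bigl(\gamma_l(t)-b_l(t)\bigr)\Bigr].
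\]
If $t<x$, then $\delta_lv_l(x,t)+b_{l+1}(t)\ge\gamma_l(t)>b_l(t)$ and $h_l(t|x)\ge h_l(t|t)$, so $g_l(x,t)\ge0$. If $t>x$, the expression in square brackets is at most $(h_l(t|x)-h_l(t|t))(\gamma_l(t)-b_l(t))$, so $g_l(x,t)\le0$. Hence $\Gamma_l(t)\le\one\{t<x\}\,g_l(x,t)$, and the expected utility of any plan is at most
\[
\sum_{l=1}^m\int_0^xg_l(x,t)\,dt.
\]

Under the truthful plan, $\tau<l$ implies $Y_{l-1}<x$, so $\phi_l(t)=\one\{t<x\}$ whenever $Y_{l-1}\ge t$. Both conditional expectations in $\Gamma_l(t)$ are taken over events on which $Y_{l-1}\ge t$, and therefore $\Gamma_l(t)=\one\{t<x\}\,g_l(x,t)$. Since Lemma~\ref{lem:path} holds with equality for this plan, it attains the bound. Uniqueness is again shown in Appendix~\ref{app:unique}.
\end{proof}

\section{Prices and Revenue}\label{sec:revenue}

We now compare equilibrium prices across rounds and across auctions. With a single round, the linkage principle shows that every type of bidder expects to pay at least as much under the second-price rule as under the first-price rule. An example shows that this cannot be applied to each of several rounds.

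\subsection{Two Objects and Three Bidders}

Consider again the setting of Section~\ref{sec:first-example}, with $V=X$ and density~\eqref{eq:example}. Integrating the density gives
\[
h_1(t|t)=\frac{2(1+4t^3)}{t(1+2t^3)},\qquad h_2(t|t)=\frac{1+4t^2(1+t)}{t(1+2t^2(1+t))},\qquad b^S_1(t)=\frac{t(3+16t^3)}{6(1+4t^3)},
\]
and $b^S_2(t)=t$. Up to constant factors, $B_1(t)=t^2(1+O(t^3))$ and $B_2(t)=t(1+t^2+O(t^3))$ as $t\to0$. Up to terms of order $t^4$, the expected payments of a bidder with signal $t$, given the round in which it wins, are then as follows.
\[
\begin{array}{l|cc}
&\text{round 1}&\text{round 2}\\\hline
\text{first-price}&t/3+t^3/10&t/2+t^3/4\\
\text{second-price}&t/3&t/2+t^3/3
\end{array}
\]
Low types thus pay strictly \emph{more} in the first round of the first-price auction. The two rounds are won with probabilities $t^2(1+O(t))$ and $2t(1+O(t))$, however, so the total expected payment is higher in the second-price auction, by $t^4/6+O(t^5)$. This suggests that the quantities to compare are payments from a given round onward.

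\subsection{The General Case}

Denote by $X_{(1)}\ge\dots\ge X_{(n)}$ the signals of all bidders. The price in round $l$ of the second-price auction is $p_l=b^S_l(X_{(K_l+1)})$. With one object per round, the price in the first-price auction is $p_l=b^F_l(X_{(l)})$. Let $R^F_l$ and $R^S_l$ be the expected revenues of the two auctions from rounds $l,\dots,m$. For identical objects, let $R^D$ and $R^U$ be the expected revenues when all $K_m$ objects are sold in a single first-price or second-price round, that is, in a discriminatory or uniform-price auction.

\begin{theorem}\label{thm:drift}
Let objects be identical and $l<m$. Then $\E[p_{l+1}\mid p_l]\ge p_l$ in the second-price auction, and also in the first-price auction with one object per round.
\end{theorem}

\begin{theorem}\label{thm:revenue}
The following hold.
\begin{enumerate}\alphenumi
\item $R^F_l\le R^S_l$ for every $l$.\label{it:FS}
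\item For identical objects, $R^D\le R^F_1\le R^S_1\le R^U$.\label{it:chain}
\item With one object per round, the first-price auction with announcement of winning bids has expected revenue at least $R^F_l$ from rounds $l,\dots,m$ in its standard equilibrium~\eqref{eq:hat}, for every $l$.\label{it:announce}
\end{enumerate}
\end{theorem}

One cannot condition on all past prices in Theorem~\ref{thm:drift}. The following is proved in Appendix~\ref{app:martingale}.

\begin{proposition}\label{prop:martingale}
With private values and one identical object per round, equilibrium prices can fail to be a submartingale in the first-price auction with three rounds and in the second-price auction with four rounds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Consider the second-price auction. By symmetry, conditioning on $X_{(K_l+1)}=x$ amounts to conditioning on $X=x$ and $Z_{K_l}\ge x>Z_{K_l+1}$, in which case $p_{l+1}=b^S_{l+1}(Y_{l+1})$. By Lemma~\ref{lem:aff}\ref{it:mono} the conditional expectation of $p_{l+1}$ is at least $\E_x[b^S_{l+1}(Y_{l+1})\mid Y_l=x]$, which equals $b^S_l(x)$ because $\delta_l=0$.

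In the first-price auction, $X_{(l+1)}$ given $X_{(l)}=x$ has distribution function $H(t)=\Prob_x(Y_l<t\mid C_l(x))$. For $0<t<x$, Lemma~\ref{lem:aff}\ref{it:mono} and~\eqref{eq:limit} give
\[
\frac{H'(t)}{H(t)}=\lim_{\epsilon\downarrow0}\ \epsilon^{-1}\,\Prob_x\bigl(Y_l\ge t-\epsilon\mid Y_l<t,\ Y_{l-1}\ge x\bigr)\ge h_l(t|t).
\]
Integrating from $t$ to $x$ shows that $H(t)\le B_l(t)/B_l(x)$. Since $\gamma_l=b^F_{l+1}$ is increasing,
\[
\E[p_{l+1}\mid X_{(l)}=x]=\int_0^xb^F_{l+1}\,dH\ge\frac{A_l(x)}{B_l(x)}=b^F_l(x).\qedhere
\]
\end{proof}

Theorem~\ref{thm:revenue} rests on a linkage principle for sequences of auctions. In its statement, $q_l(t|x)$ should be thought of as the expected price paid in some auction by a bidder with signal $x$ who acts as if its signal were $t$ and wins in round $l$. Similarly, $c_l(t)$ is the expected price in round $l$ for a bidder with signal $t$ who has just missed round $l-1$.

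\begin{lemma}\label{lem:linkage}
Let $q_1(t|x),\dots,q_m(t|x)$ be bounded, continuously differentiable on $(0,1)^2$, and non-decreasing in $x$, and let $Q_l=\pi_lq_l$. Suppose that there are functions $c_l(t)\le q_l(t|t)$ such that, with $c_{m+1}=0$,
\begin{equation}\label{eq:foc}
\partial_tQ_l(t|x)\big|_{x=t}=f_l(t|t)\bigl(\delta_lv_l(t,t)+c_{l+1}(t)\bigr)-f_{l-1}(t|t)\,c_l(t)
\end{equation}
for all $l$ and $t$. Then $\sum_{j\ge l}Q_j(t|t)\ge\sum_{j\ge l}\pi_j(t|t)\,b^F_j(t)$ for all $l$ and $t$.
\end{lemma}
\begin{proof}
By~\eqref{eq:ode} and because $\partial_t\pi_l=f_l-f_{l-1}$, the choice $q_l=c_l=b^F_l$ satisfies~\eqref{eq:foc}. In what follows all functions are evaluated at $x=t$. Let
\[
D_j=q_j-b^F_j,\qquad T_l=\sum_{j\ge l}\pi_jD_j,\qquad s_j=\partial_x\log\pi_j,\qquad r_l=f_{l-1}/\pi_l\ge0,
\]
and $T_{m+1}=0$. Summed over $j\ge l$, the right-hand side of~\eqref{eq:foc} telescopes to $\sum_{j\ge l}f_j\delta_jv_j-f_{l-1}c_l$. The total derivative of $T_l$ is therefore
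\[
T_l'=-f_{l-1}(c_l-b^F_l)+\sum_{j\ge l}\bigl(s_j\pi_jD_j+\pi_j\,\partial_xq_j\bigr)\ge-f_{l-1}D_l+\sum_{j\ge l}s_j\pi_jD_j.
\]
Substituting $\pi_jD_j=T_j-T_{j+1}$ and summing by parts,
\begin{equation}\label{eq:system}
T_l'\ge(s_l-r_l)\,T_l+r_l\,T_{l+1}+\sum_{j>l}(s_j-s_{j-1})\,T_j.
\end{equation}
The ratio $\pi_j/(\pi_{j-1}+\pi_j)=\Prob_x(Y_{j-1}\ge t\mid Y_j<t\le Y_{j-2})$ is non-decreasing in $x$ by Lemma~\ref{lem:aff}\ref{it:mono}, so $s_j\ge s_{j-1}$ for $j\ge2$. Moreover $|s_j|\le M$ for $M=2\max|\partial_1f|/\min f$, and $T_l(0+)=0$ because $\pi_j(t|t)\to0$ as $t\to0$.

We show that $T_l\ge0$ by backward induction. If $T_j\ge0$ for all $j>l$, then~\eqref{eq:system} implies that $T_l'\ge MT_l$ wherever $T_l<0$. Suppose that $T_l(t_1)<0$, and let $t_0\ge0$ be minimal such that $T_l<0$ on $(t_0,t_1]$. Then $e^{-Mt}T_l(t)$ is non-decreasing on this interval and tends to zero at $t_0$, a contradiction.
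\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revenue}]
For part~\ref{it:FS}, let $q_l(t|x)=\E_x[b^S_l(Y_l)\mid C_l(t)]$, which is non-decreasing in $x$ by Lemma~\ref{lem:aff}\ref{it:mono}. For $l\ge2$ let $c_l(t)=\E_t[b^S_l(Y_l)\mid Y_{l-1}=t]$, which is at most $q_l(t|t)$ by the second inequality in~\eqref{eq:sandwich}. As $f_0=0$, we may take $c_1(t)=q_1(t|t)$. Now
\[
Q_l(t|x)=\E_x\bigl[b^S_l(Y_l)\one\{Y_l<t\}\bigr]-\E_x\bigl[b^S_l(Y_l)\one\{Y_{l-1}<t\}\bigr]
\]
is continuously differentiable, and its derivative in $t$ at $x=t$ is $f_l(t|t)b^S_l(t)-f_{l-1}(t|t)c_l(t)$. By~\eqref{eq:bS} this is~\eqref{eq:foc}. Lemma~\ref{lem:linkage} thus shows that every type expects to pay at least as much from round $l$ onward in the second-price auction as in the first-price auction, and we average over types.

For the first inequality of part~\ref{it:chain} we apply Lemma~\ref{lem:linkage} to the auction with a single round of $K_m$ objects, taking
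\[
Q(t|x)=\sum_{l=1}^m\pi_l(t|x)\,b^F_l(t)\qquad\text{and}\qquad q(t|x)=\E_x\bigl[b^F_{L}(t)\mid Y_m<t\bigr],
\]
where $L=\min\{l:Y_l<t\}$ and $b^F$ is the equilibrium of the auction with $m$ rounds. For identical objects $b^F_l<\gamma_l=b^F_{l+1}$ when $l<m$, and $L$ is non-decreasing in $Z$. Hence $q$ is non-decreasing in $x$. Summing~\eqref{eq:foc} for $b^F$ over all $l$ gives $\partial_tQ(t|x)|_{x=t}=f_m(t|t)v_m(t,t)$, which is~\eqref{eq:foc} for a single round. It follows that $R^F_1\ge R^D$.

The second inequality is part~\ref{it:FS}. For the third, Theorem~\ref{thm:drift} shows that $R^S_1=\sum_lk_l\,\E[p_l]\le K_m\,\E[p_m]$, and $p_m=v_m(X_{(K_m+1)},X_{(K_m+1)})$ is also the price in the uniform-price auction. Part~\ref{it:announce} is a third application of Lemma~\ref{lem:linkage} and is proved in Appendix~\ref{app:announce}.
\end{proof}

\appendix

\section{Uniqueness in Theorems~\ref{thm:second} and~\ref{thm:first}}\label{app:unique}

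Let $b$ be an increasing equilibrium. Fix $l$, and let $x$ and $y=x+\epsilon$ lie in a compact subinterval of $(0,1)$. All error terms below are uniform on that interval. Suppose that a bidder with signal $x$ changes coordinate $l$ of the truthful plan to $y$. With probability $1-O(\epsilon^2)$ at most one of $Y_1,\dots,Y_m$ lies between $x$ and $y$. In that case the round in which the bidder wins changes exactly when $Y_l$ lies between $x$ and $y$. It changes from $l+1$ to $l$ if $\epsilon>0$ and from $l$ to $l+1$ if $\epsilon<0$, where round $m+1$ stands for not winning.

In the second-price auction the expected gain is thus
\[
\epsilon\,f_l(x|x)\Bigl(\delta_lv_l(x,x)+\E_x[b_{l+1}(Y_{l+1})\mid Y_l=x]-b_l(x)\Bigr)+o(|\epsilon|).
\]
This is non-positive for both signs of $\epsilon$, so $b$ satisfies~\eqref{eq:bS}.

In the first-price auction let $\kappa(x)=h_l(x|x)(\delta_lv_l(x,x)+b_{l+1}(x)-b_l(x))$, a continuous function. The expected gain is
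\[
\epsilon\,\pi_l(x|x)\,\kappa(x)-\bigl(b_l(y)-b_l(x)\bigr)\,\Prob_x(Y_l<y,\ Y_{l-1}\ge x)+o(|\epsilon|),
\]
and the probability in this expression is $\pi_l(x|x)+O(|\epsilon|)$. Hence $b_l(y)-b_l(x)\ge\epsilon\kappa(x)+o(|\epsilon|)$. Exchanging $x$ and $y$ gives $b_l(y)-b_l(x)\le\epsilon\kappa(y)+o(|\epsilon|)$, so $b_l'=\kappa$. If $b_{l+1}=b^F_{l+1}$, this says that $B_lb_l-A_l$ is constant. The constant is zero because $b_l$ is bounded and $A_l(0+)=B_l(0+)=0$. By backward induction, $b=b^F$.

\section{Proof of Theorem~\ref{thm:revenue}\ref{it:announce}}\label{app:announce}

With one object per round and announcement of winning bids, a bidder who reaches round $l$ can infer $Y_{<l}=(Y_1,\dots,Y_{l-1})$. For a value $y$ of this vector and $0<t\le y_{l-1}$, with $y_0=1$, let
\[
\Phi_l(t|x,y)=\Prob_x(Y_l<t\mid Y_{<l}=y),\qquad\lambda_l=\partial_t\Phi_l/\Phi_l,\qquad w_l(x,y,t)=\E_x[V\mid Y_{<l}=y,\,Y_l=t].
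\]
As in Lemma~\ref{lem:hazard}, $\lambda_l$ is non-decreasing in $x$ and $y$, and $\lambda_l\ge(\min f/\max f)/t$. Set $\hat b_{m+1}=0$ and $\hat\gamma_l(t;y)=\delta_lw_l(t,y,t)+\hat b_{l+1}(t;y,t)$, and define
\begin{equation}\label{eq:hat}
\hat b_l(t;y)=\int_0^t\hat\gamma_l(s;y)\;d_s\exp\Bigl(-\int_s^t\lambda_l(r|r,y)\,dr\Bigr).
\end{equation}
Raising $y$ raises the integrand and shifts the probability measure in~\eqref{eq:hat} upward. By backward induction, $\hat b_l$ is therefore bounded, continuous, and non-decreasing in $y$, and
\begin{equation}\label{eq:hatode}
\partial_t\hat b_l(t;y)=\lambda_l(t|t,y)\bigl(\hat\gamma_l(t;y)-\hat b_l(t;y)\bigr)>0.
\end{equation}

The equilibrium with announcements is due to Milgrom and Weber~\cite{MW00}, and we verify it in our notation for completeness. A bidder now chooses $z_l$ as a function of $Y_{<l}$, and gains nothing from bids above $\hat b_l(Y_{l-1};Y_{<l})$, so we may take $z_l\le Y_{l-1}$. Lemma~\ref{lem:path} then holds with equality when $b_l(t)$ is read as $\hat b_l(t;Y_{<l})$. Given $Y_{<l}=y$ the value of $\phi_l(t)$ is known, and the $l$th term of~\eqref{eq:path} has expectation
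\[
\int_0^{y_{l-1}}\phi_l(t)\,\Phi_l(t|x,y)\Bigl[\lambda_l(t|x,y)\bigl(\delta_lw_l(x,y,t)+\hat b_{l+1}(t;y,t)-\hat b_l(t;y)\bigr)-\partial_t\hat b_l(t;y)\Bigr]dt.
\]
By~\eqref{eq:hatode} the expression in square brackets is non-negative for $t<x$ and non-positive for $t>x$. The plan $z_l=\min\{x,Y_{l-1}\}$ yields $\phi_l(t)=\one\{t<x\}$ and is thus optimal.

To compare revenues, let
\[
q_l(t|x)=\E_x\bigl[\hat b_l(t;Y_{<l})\mid C_l(t)\bigr]\qquad\text{and}\qquad c_l(t)=\E_t\bigl[\hat b_l(t;Y_{<l})\mid Y_{l-1}=t\bigr],
\]
with $c_1(t)=\hat b_1(t)$. Since $\hat b_l$ is non-decreasing in $y$, Lemma~\ref{lem:aff}\ref{it:mono} and~\eqref{eq:sandwich} show that $q_l$ is non-decreasing in $x$ and that $c_l(t)\le q_l(t|t)$. If $\psi(y|x)$ is the density of $Y_{<l}$ given $X=x$, then
\[
Q_l(t|x)=\int_{y_{l-1}\ge t}\hat b_l(t;y)\,\Phi_l(t|x,y)\,\psi(y|x)\,dy,
\]
which is continuously differentiable. We differentiate in $t$ at $x=t$. By~\eqref{eq:hatode} the derivative of the integrand is $\hat\gamma_l\,\partial_t\Phi_l\,\psi$, which integrates to $f_l(t|t)(\delta_lv_l(t,t)+c_{l+1}(t))$. On the moving boundary $y_{l-1}=t$ we have $\Phi_l=1$, so the boundary contributes $-f_{l-1}(t|t)c_l(t)$. Hence~\eqref{eq:foc} holds, and the claim follows from Lemma~\ref{lem:linkage}.

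\section{Proof of Proposition~\ref{prop:martingale}}\label{app:martingale}

Let $n=m+1$ and $V=X$, and let $f$ be proportional to $1+x_1x_2\cdots x_n$. As for~\eqref{eq:example}, this density is affiliated.

In the first-price auction with $m=3$, the prices $p_1$ and $p_2$ reveal $X_{(1)}=x_1$ and $X_{(2)}=x_2$. The conditional distribution function of $X_{(3)}$ on $(0,x_2)$ is
\[
H(t)=\frac{t^2\,(1+x_1x_2t^2/4)}{x_2^2\,(1+x_1x_2^3/4)}\ge\frac{t^2}{x_2^2}\exp\Bigl(-\frac{x_1x_2(x_2^2-t^2)}{4}\Bigr).
\]
Integrating the density also gives
\[
h_2(s|s)=\frac2s+\frac{s^2(1+s)/4}{1+s^3(1+s)/8}\ge\frac2s+\frac{s^2}{4},
\]
and therefore
\[
\frac{B_2(t)}{B_2(x_2)}\le\frac{t^2}{x_2^2}\exp\Bigl(-\frac{x_2^3-t^3}{12}\Bigr)\le\frac{t^2}{x_2^2}\exp\Bigl(-\frac{x_2(x_2^2-t^2)}{12}\Bigr).
\]
If $x_1<1/3$, then $H(t)>B_2(t)/B_2(x_2)$ for all $t\in(0,x_2)$. As $b^F_3$ is strictly increasing, $\E[p_3\mid p_1,p_2]=\int b^F_3\,dH<b^F_2(x_2)=p_2$ on this event, which has positive probability.

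In the second-price auction with $m=4$, the first three prices reveal $X_{(2)}=x_2$, $X_{(3)}=x_3$, and $X_{(4)}=x_4$, and $p_4=X_{(5)}$. Let $\mu(c)$ be the mean of the density proportional to $1+cu$ on $[0,x_4]$, which is strictly increasing in $c\ge0$. Then
\[
\E[p_4\mid p_1,p_2,p_3]=\mu\Bigl(\frac{1+x_2}{2}\,x_2x_3x_4\Bigr)\qquad\text{and}\qquad p_3=b^S_3(x_4)=\mu\Bigl(\Bigl(\frac{1+x_4}{2}\Bigr)^2x_4^2\Bigr).
\]
When $x_2=x_3=x_4\in(0,1)$, the ratio of the first argument to the second is $2x_4/(1+x_4)<1$. By continuity, $\E[p_4\mid p_1,p_2,p_3]<p_3$ with positive probability.

\end{document}
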